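# Bump detection under arbitrary stationary dependency: How heavy can the load be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a stationary Gaussian noise can obstruct the detection of abrupt changes in the mean. Only its variance $\sigma^2$ is restricted. There is no mixing, ergodicity or spectral condition, and the law of the noise is unknown and may vary with the sample size $n$. Suppose that the mean switches at most $K$ times between two regimes separated by a gap $\Delta$, spends at least $L$ time points in each, and is otherwise arbitrary. We show that the asymptotic minimax detection boundary is $\Delta=\pi\sigma\sqrt{2\log(n/K)}/\log(L/K)$. One test, based on the conjugate function of the data, attains it without knowing $K$ or $L$, and a noise of $1/f$ type is least favourable. We also find the exact boundary for a rectangular bump of known length. Finally, we show that the minimax error in locating a small jump is $\exp((2\pi^2+o(1))\sigma^2/\Delta^2)$.

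*Keywords:* minimax testing, change point detection, unknown dependency, conjugate function, $1/f$ noise, multiplicative chaos.

*AMS classification numbers:* Primary 62G10, 62M07; Secondary 60G15, 42A50.

## 1 Introduction

### 1.1 Model and problem statement

We observe
$$Y_t=\mu_t+\xi_t,\qquad t=1,\dots,n,\tag{1.1}$$
with an unknown mean $\mu\in\mathbb R^n$. The noise belongs to the class $\mathcal G(\sigma)$ of **all** centred stationary Gaussian sequences $(\xi_t)_{t\in\mathbb Z}$ with $\operatorname{Var}\xi_0\le\sigma^2$.

Enikeeva, Munk, Pohlmann and Werner [8] asked how dependency affects the detection of a bump, that is, of a mean which is raised or lowered on an unknown interval of length $\ell$. They consider a fixed, known noise with a positive spectral density $f$ and polynomially decaying, summable autocovariances. For it they obtain the boundary
$$\Delta\asymp\sqrt{2f(0)\log(n/\ell)/\ell}.\tag{1.2}$$
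As in [8], $a_n\asymp b_n$ means $a_n/b_n\to1$. They leave open what happens when the covariance or the length is unknown.

Formula (1.2) puts no limit on the harm that dependency can do. The value $f(0)$ is unbounded on $\mathcal G(\sigma)$, and it may be infinite or undefined. Averages of the noise need not even become small. It is therefore unclear whether a change of fixed size can be told from dependency at all, unless the dependency is restricted beforehand. We answer this question, with the exact constant, for an alternative much larger than a single bump.

Let $\mathcal M(\Delta,K,L)$ be the set of $\mu\in\mathbb R^n$ for which there are $a\in\mathbb R$ and $S\subset\{1,\dots,n\}$ such that
$$\mu_t\ge a+\Delta\ \ (t\in S),\qquad \mu_t\le a\ \ (t\notin S),\qquad L\le|S|\le n-L,$$
and $\mathbf 1_S(t)\neq\mathbf 1_S(t+1)$ for at most $K$ values of $t\in\{1,\dots,n-1\}$. We call these values *switches*. They need not be separated, and within each regime $\mu$ need not be constant, smooth or bounded. Examples are a change point, a bump, a union of bumps, and the open and closed states of an ion channel. We test
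$$H_0:\ \mu\text{ is constant},\ \xi\in\mathcal G(\sigma)\qquad\text{against}\qquad H_1:\ \mu\in\mathcal M(\Delta,K,L),\ \xi\in\mathcal G(\sigma).\tag{1.3}$$

### 1.2 Results

Our main result, Theorem 2.1, is that the detection boundary of (1.3) is
$$\Delta\asymp\pi\sigma\,\frac{\sqrt{2\log(n/K)}}{\log(L/K)}.\tag{1.4}$$
If both regimes occupy a positive fraction of the sample, this becomes $\pi\sigma\sqrt{2/\log(n/K)}$. In that case **no stationary Gaussian noise of bounded variance can hide a gap of fixed size, as long as there are $o(n)$ switches.** For one change point in the bulk of the sample the boundary is $\pi\sigma\sqrt{2/\log n}$. Under independence it has order $\sigma/\sqrt n$, so the load can be very heavy.

The upper bound is non-asymptotic (Theorem 2.2), and it has a version for unknown $\sigma$ (Theorem 2.3). We also solve two more specific problems.

- For the rectangular bump of known length $\ell$ studied in [8], the boundary over $\mathcal G(\sigma)$ is
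$$\Delta\asymp\frac{\sigma}{\log\ell}\max\Big\{\frac{\pi^2}{4}\sqrt{2\log n},\ \frac{4\pi}{5}\sqrt{2\log\ell}\Big\}\tag{1.5}$$
(Theorem 3.1). If $\log\ell\asymp\log n$, an unknown length costs exactly a factor $5/4$ (Corollary 3.2).
- A jump of size $\Delta$ can be located with an error that does not grow with $n$. The optimal error is $\exp((2\pi^2+o(1))\sigma^2/\Delta^2)$ as $\Delta/\sigma\to0$ (Theorem 3.3). Under independence it has order $\sigma^2/\Delta^2$.

**Proof strategy.** Passing to the conjugate function does not increase the variance of a stationary process, so the conjugate of the noise has Gaussian tails. In contrast, a gap in the range of the signal forces its conjugate to have exponential tails. The test looks for this difference, which requires no law of large numbers for the noise.

For the lower bound we write a jump as the convolution square of a fractional filter of order $1/2$, and use one of the two factors to generate the noise. The log-likelihood ratios of the possible positions are then logarithmically correlated. We compare their mixture with a multiplicative cascade.

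### 1.3 Related work

For independent errors, sharp results on detection and localization are given in [7, 10, 22]. For dependent errors, the closest works are [8] and Keshavarz, Scott and Nguyen [15], both of which impose spectral conditions. Dette, Eckle and Vetter [6] treat multiple change points under weak dependence. Kley, Liu, Cao and Wu [16] allow an irregular mean beyond a gap, as we do, but have one change and a finite long-run variance. Berkes, Horváth, Kokoszka and Shao [2] distinguish a change in weakly dependent noise from long-range dependence. Pötscher and Preinerstorfer [20] show that many common trend tests have size one over large classes of stationary Gaussian errors. We know of no earlier detection boundary, or rate, for a change at an unknown position over all of $\mathcal G(\sigma)$.

Several of our ingredients have a long history.

- For a signal at a *known* position, the least favourable noise of given power is a classical topic of robust matched filtering [23, 14].
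- Jumps have been detected by conjugate Fourier series since Lukács [18]; see also [11, 9].
- Stein and Weiss [21] computed the distribution of the conjugate of an indicator function. Gissy, Miihkinen and Virtanen [12] and Norrbo and Virtanen [19] relate a gap in the range of a function to the failure of exponential integrability of its conjugate. Lemma 4.3 is a quantitative counterpart for functions that cross the gap quickly. Its proof uses the Brownian method surveyed in [5].
- The square root factorization of a jump and the constant $5/4$ go back to Landau [17]. The comparison with cascades is due to Kahane [13].

### 1.4 Organization of the paper

Section 2 states the main theorem and the finite sample bounds. Section 3 treats rectangular bumps and localization. Section 4 contains the proofs.

## 2 Main results

### 2.1 Notation and assumptions

For a set $\mathcal M\subset\mathbb R^n$ of means, the minimax risk is
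$$\mathcal R_n(\mathcal M)=\inf_\Phi\Big[\sup_{\mu\text{ constant},\ \xi\in\mathcal G(\sigma)}\mathbb E\,\Phi(Y)+\sup_{\mu\in\mathcal M,\ \xi\in\mathcal G(\sigma)}\mathbb E\,(1-\Phi(Y))\Big],$$
where $\Phi$ ranges over all tests. A sequence $\Delta_n^*$ is the *detection boundary* for alternatives $\mathcal M_n(\Delta)$ if, for every $\varepsilon\in(0,1)$, the following two statements hold.

- **Upper detection bound:** $\mathcal R_n(\mathcal M_n((1+\varepsilon)\Delta_n^*))\to0$.
- **Lower detection bound:** $\mathcal R_n(\mathcal M_n((1-\varepsilon)\Delta_n^*))\to1$.

**Assumption 1.** The positive integers $K=K_n$ and $L=L_n$ satisfy:

(i) $L/K\to\infty$ and $L\le n/5$;

(ii) $K\ge2$ for all $n$, or $n/L$ is bounded.

Part (ii) excludes only a single switch with a short regime, which would have to lie at an end of the sample.

### 2.2 Asymptotic detection boundary

**Theorem 2.1.** *Under Assumption 1, the detection boundary for $\mathcal M(\Delta,K,L)$ is*
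$$\Delta_n^*=\pi\sigma\,\frac{\sqrt{2\log(n/K)}}{\log(L/K)}.$$

For each $n$, the lower bound uses the null mean $\mu=0$ and the same noise law under both hypotheses. Revealing the covariance therefore does not improve the worst case. If $n/L$ is bounded, the lower bound uses only signals with two values.

To define the test, extend $y\in\mathbb R^n$ to a sequence $y^*$ on $\mathbb Z$ by reflection: $y^*_{1-t}=y^*_t=y^*_{t+2n}$. Let $g_y$ be the piecewise linear function with $g_y(t-\frac12)=y_t^*$. It is even and $2n$-periodic. Write $\mathcal Hy$ for its conjugate function, so that
$$g_y(x)=\sum_{j\ge0}\gamma_j\cos\frac{\pi jx}{n},\qquad \mathcal Hy(x)=\sum_{j\ge1}\gamma_j\sin\frac{\pi jx}{n}.$$
The map $\mathcal H$ is linear and annihilates constants. Our statistic is
$$T(Y;\sigma,b)=\frac1n\int_0^n\exp\Big\{\frac12\Big(\frac{|\mathcal HY(x)|}{\sigma}-b\Big)_+^2\Big\}\,dx.$$

### 2.3 Non-asymptotic results

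**Theorem 2.2.** *For every $\alpha\in(0,1)$ there are constants $b_\alpha$ and $C_\alpha$ such that, for all $n$, the test $\mathbf 1\{T(Y;\sigma,b_\alpha)>6/\alpha\}$ has level $\alpha$ in (1.3). Its type II error is at most $\alpha$ whenever*
$$\Delta\log\frac{L}{2K}\ge\pi\sigma\Big(\sqrt{2\log(n/K)}+C_\alpha\Big).\tag{2.1}$$

If the null mean is zero, as in [8], the variance can be estimated. Put $|y|_p=(n^{-1}\sum_t|y_t|^p)^{1/p}$, and let $m_p$ be the $L^p$ norm of a standard normal variable.

**Theorem 2.3.** *Let $\alpha,\eta\in(0,1)$, let $p$ be a positive even integer with $(2/\alpha)^{1/p}\le1+\eta$, and put $\hat\sigma=(1+\eta)|Y|_p/m_p$. There are $b$ and $C$, depending only on $\alpha,\eta,p$, for which the test $\mathbf 1\{T(Y;\hat\sigma,b)>6/\alpha\}$ has the following properties for all $n$ and every centred stationary Gaussian noise of variance $\sigma^2>0$.*

*(i) If $\mu=0$, it rejects with probability at most $\alpha$.*

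*(ii) It rejects with probability at least $1-\alpha$ if $\mu\in\mathcal M(\Delta,K,L)$ and*
$$\Delta\log\frac{L}{2K}\ge\pi(1+\eta)^2(\sigma+|\mu|_p)\Big(\sqrt{2\log(n/K)}+C\Big).$$

For a union of bumps $\mu=\Delta\mathbf 1_S$ with $L=|S|\le n/2$ and $L/K\to\infty$, the term $|\mu|_p=\Delta(L/n)^{1/p}$ is negligible, because $(L/n)^{1/p}\sqrt{\log(n/K)}\le C_p+\sqrt{\log(L/K)}$. For such signals one comes arbitrarily close to (1.4) without knowing the covariance or the variance.

**Remark 2.4.** Apart from Theorem 2.3, our upper bounds use only strict stationarity and inequality (4.1) below. They therefore hold for all linear processes $\xi_t=\sum_ja_j\zeta_{t-j}$ with $\sum a_j^2\le\sigma^2$ and i.i.d. innovations satisfying $\mathbb Ee^{u\zeta_0}\le e^{u^2/2}$ for all real $u$. Stationarity alone is not enough, since a square wave with a uniform random phase is stationary.

## 3 Rectangular bumps and localization

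### 3.1 Application to rectangular bumps

Let $\mathcal B(\Delta,\ell)$ be the set of means $a+\delta\mathbf 1_I$, where $a\in\mathbb R$, $|\delta|\ge\Delta$, and $I\subset\{1,\dots,n\}$ consists of $\ell$ consecutive points.

**Theorem 3.1.** *If $\ell\to\infty$ and $\ell/n\to0$, the detection boundary for $\mathcal B(\Delta,\ell)$ is (1.5).*

The first term in (1.5) comes from bumps in the interior. The second comes from bumps near an end of the sample, and it dominates when $\log\ell/\log n>(5\pi/16)^2\approx0.964$.

**Corollary 3.2.** *Let $\ell/n\to0$ and $\log\ell\asymp\log n$. The detection boundary is $\frac45\pi\sigma\sqrt{2/\log n}$ for $\mathcal B(\Delta,\ell)$, and $\pi\sigma\sqrt{2/\log n}$ for $\bigcup_{\ell\le\ell'\le2\ell}\mathcal B(\Delta,\ell')$.*

### 3.2 Localization of a jump

**Theorem 3.3.** *Consider (1.1) with $n\ge4$, $\xi\in\mathcal G(\sigma)$ and $\mu_t=a+\delta\mathbf 1\{t>\tau\}$, where $|\delta|\ge\Delta$ and $\tau\in[n/4,3n/4]$ is an integer.*

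*(i) There is an estimator $\hat\tau$, not depending on $\sigma$ or $\Delta$, such that for every $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
$$|\hat\tau-\tau|\le\exp\big\{(\sqrt2\,\pi\sigma/\Delta+C_\alpha)^2\big\}.$$

*(ii) Let $\varepsilon\in(0,1)$ and $\Delta/\sigma\to0$, and suppose that $r_n=\exp\{(1-\varepsilon)2\pi^2\sigma^2/\Delta^2\}=o(n)$. Then*
$$\inf_{\hat\tau}\ \sup_{\mu,\xi}\ \mathbb P(|\hat\tau-\tau|>r_n)\to1.$$

## 4 Proofs

By scaling we take $\sigma=1$. For a finitely supported real sequence $\psi$, let $\|\psi\|$ be its Euclidean norm, $\nabla\psi_t=\psi_t-\psi_{t-1}$, and $\hat\psi(\nu)=\sum_t\psi_te^{i\nu t}$. The unit mass at $k$ is $\delta_k$. Unnumbered constants may change from line to line.

The spectral measure of $\xi\in\mathcal G(1)$ has mass at most one. Hence $\operatorname{Var}\langle\psi,\xi\rangle\le\|\hat\psi\|_\infty^2$ and
$$\mathbb E\exp\langle\psi,\xi\rangle\le\exp(\|\hat\psi\|_\infty^2/2).\tag{4.1}$$

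### 4.1 Auxiliary results

**Theorem 4.1** (ergodic Hilbert transform; Cotlar [4], Calderón [3]). *If $(\xi_t)$ is strictly stationary and square integrable, the sums $\sum_{0<|t|\le N}\xi_t/t$ converge almost surely. The supremum $\xi^\sharp$ of their absolute values satisfies $\|\xi^\sharp\|_{L^2}\le C\|\xi_0\|_{L^2}$ with a universal $C$.*

**Theorem 4.2** (Kahane [13]). *Let $X$ and $X'$ be centred Gaussian vectors in $\mathbb R^N$ with $\mathbb EX_iX_j\le\mathbb EX_i'X_j'$ for all $i,j$. Put $Z(X)=N^{-1}\sum_i\exp(X_i-\frac12\mathbb EX_i^2)$. Then $\mathbb EF(Z(X))\le\mathbb EF(Z(X'))$ for every convex $F$ of at most polynomial growth.*

We also use the inequality of von Bahr and Esseen [1]: independent centred variables satisfy $\mathbb E|\sum\zeta_i|^q\le2\sum\mathbb E|\zeta_i|^q$ for $1\le q\le2$.

### 4.2 Proofs for Section 2

#### 4.2.1 Upper detection bound

The first lemma shows that the conjugate of the signal is large at the switches.

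**Lemma 4.3.** *If $\mu\in\mathcal M(\Delta,K,L)$, there is a set $E\subset[0,n]$ of Lebesgue measure at most $K$ with*
$$\int_E\cosh\big(\pi\mathcal H\mu(x)/\Delta\big)\,dx\ge L-K/2.$$

*Proof.* Add a constant to $\mu$ so that the gap is $(-\Delta/2,\Delta/2)$. After a change of sign we may assume that $g=g_\mu$ has a nonpositive average. The set $E=\{x\in[0,n]:|g(x)|<\Delta/2\}$ lies in the intervals $[t-\frac12,t+\frac12]$ of the switches $t$, so its measure is at most $K$. There are at least $L$ intervals $[t-1,t]$ with $\mu_t>0$. On them $g\ge0$, except on at most one half-interval per switch. Thus $\{g\ge0\}\cap[0,n]$ has measure at least $L-K/2$.

Identify $\mathbb R/2n\mathbb Z$ with the unit circle. As $g$ is Lipschitz, $g+i\mathcal H\mu$ extends to a function $F$ which is analytic in the disc and continuous on its closure. It satisfies $\operatorname{Re}F(0)\le0$. Define
$$\Psi(u+iv)=\cos(\pi u/\Delta)\cosh(\pi v/\Delta)\,\mathbf 1\{|u|<\Delta/2\}.$$
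This function is continuous, nonnegative, and harmonic where it is positive. It is therefore subharmonic on $\mathbb C$.

Let $(B_s)$ be a planar Brownian motion started at $0$ and stopped on the circle, with uniformly distributed endpoint $B_\infty$. Then $\Psi(F(B_s))$ is a bounded nonnegative submartingale. If $g(B_\infty)\ge0$, the path $F(B_s)$ meets the imaginary axis, where $\Psi\ge1$. Doob's maximal inequality gives
$$\mathbb P(g(B_\infty)\ge0)\le\mathbb E\,\Psi(F(B_\infty)).$$
Since $g$ and $|\mathcal H\mu|$ are even, multiplying by $n$ proves the lemma. ∎

The second lemma shows that the conjugate of the noise is sub-Gaussian up to a uniformly bounded error, which is caused by the ends of the sample.

**Lemma 4.4.** *For $\xi\in\mathcal G(1)$ there are a continuous process $U$ and a random variable $\Theta$ such that*
$$\sup_{0\le x\le n}|\mathcal H\xi(x)-U(x)|\le\Theta,\qquad\|\Theta\|_{L^2}\le C_0,\qquad\mathbb Ee^{uU(x)}\le e^{u^2/2}\quad(u\in\mathbb R),$$
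*where $C_0$ is universal. Consequently*
$$\|\mathcal H\xi(x)\|_{L^2}\le1+C_0,\qquad\mathbb E\exp\{\tfrac12(|U(x)|-1)_+^2\}\le3.\tag{4.2}$$

*Proof.* The Hilbert transform of the function $(1-|x|)_+$ is
$$\chi(x)=\frac{(x+1)\log|x+1|-2x\log|x|+(x-1)\log|x-1|}{\pi}=\frac1{2\pi}\int_{\mathbb R}\Lambda(\omega)e^{i\omega x}\,d\omega,$$
where $\Lambda(\omega)=-i\operatorname{sgn}(\omega)\sin^2(\omega/2)/(\omega/2)^2$. It is odd and bounded, and $\chi(x)=1/(\pi x)+O(|x|^{-3})$ for $|x|\ge\frac12$. We have
$$\mathcal H\xi(x)=\lim_{N\to\infty}\sum_{|t|\le N}\xi_t^*\,\chi(x+\tfrac12-t).$$
Define $U(x)$ by the same formula with $\xi_t$ in place of $\xi_t^*$. By Theorem 4.1 this series converges almost surely, uniformly on $[0,n]$.

*The law of $U(x)$.* The numbers $\chi(x+\frac12-t)$, $t\in\mathbb Z$, are the Fourier coefficients of
$$\nu\mapsto\sum_{j\in\mathbb Z}\Lambda(\nu+2\pi j)\,e^{i(\nu+2\pi j)(x+1/2)}.$$
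This function is bounded by one, since $\sum_j\sin^2(\nu/2)/(\nu/2+\pi j)^2=1$. Its Fejér means are then bounded by one everywhere. Apply (4.1) to the Cesàro means of the series for $U(x)$. Fatou's lemma gives $\mathbb Ee^{uU(x)}\le e^{u^2/2}$.

*The error.* The difference $\mathcal H\xi(x)-U(x)$ is the sum of $(\xi_t^*-\xi_t)\chi(x+\frac12-t)$ over $t\notin\{1,\dots,n\}$. We split it into three ranges.

For $x\ge0$ and $j\ge1$ we have $\chi(x+j\pm\frac12)=1/(\pi(x+j))+O(j^{-2})$. So the range $1-n\le t\le0$ contributes
$$\sum_{j=1}^n(\xi_j-\xi_{1-j})\chi(x+j-\tfrac12)=\frac1\pi\sum_{j=1}^n\frac{\xi_j-\xi_{-j}}{j}\cdot\frac{j}{x+j}+O\Big(|\xi_{-n}|+\sum_{j\in\mathbb Z}\frac{|\xi_j|}{1+j^2}\Big).$$
The weights $j/(x+j)$ are monotone in $j$ and lie in $[0,1]$. By summation by parts, the first sum on the right is at most $2\xi^\sharp$ in absolute value, for all $x$. The range $n<t\le2n$ is treated in the same way after reversing time.

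In the remaining range, $\chi(x+\frac12-t)=-1/(\pi t)+O(n/t^2)$ uniformly in $x\in[0,n]$. The error terms add up to at most $C\sum_{|t|\ge n}nt^{-2}|\xi_t^*-\xi_t|$, which is bounded in $L^2$. The main term is a multiple of $\sum(\xi_t^*-\xi_t)/t$, which does not depend on $x$. Its part with $-2n\le t\le-n$ is bounded in $L^2$ by the triangle inequality. In the part with $|t|>2n$, the sequence $\xi$ contributes at most $2\xi^\sharp$. The sequence $\xi^*$ contributes $\sum_{t>2n}(\xi_t^*-\xi_{t+1}^*)/t$, which is bounded in $L^2$ by summation by parts. Adding these bounds defines $\Theta$.

The first inequality in (4.2) is now immediate. The second follows by integrating the tail bound $\mathbb P(|U(x)|>u)\le2e^{-u^2/2}$. ∎

*Proof of Theorem 2.2.* Put $b=b_\alpha=1+C_0\sqrt{2/\alpha}$. Under $H_0$ we have $\mathcal HY=\mathcal H\xi$. With probability at least $1-\alpha/2$ we have $\Theta\le b-1$, and then
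$$T\le\frac1n\int_0^n\exp\{\tfrac12(|U(x)|-1)_+^2\}\,dx.$$
By (4.2) and Markov's inequality, the right-hand side exceeds $6/\alpha$ with probability at most $\alpha/2$. This proves the level.

For the power, allow any fixed $b\ge0$. Put
$$\lambda=\pi/\Delta,\qquad u=\sqrt{2\log(n/K)},\qquad v(x)=|\mathcal H\mu(x)|,\qquad v_0=\lambda^{-1}\log\frac L{2K}.$$
Let $r=2(1+C_0)/\sqrt\alpha$, choose $c>0$ with $e^{c^2/2}>24/\alpha$, and set $C_\alpha=r+b+c$. Condition (2.1) says that $v_0\ge u+r+b+c$. It implies $L>2K$ and $\lambda\le u^2/(2v_0)\le u$.

Let $E$ be the set from Lemma 4.3, and let $E'=E\cap\{v\ge v_0\}$. Then
$$\int_{E'}e^{\lambda v}\,dx\ge L-\frac K2-K\cdot\frac{L}{2K}\ge\frac L4.$$
By (4.2), $\mathbb P(|\mathcal H\xi(x)|>r)\le\alpha/4$ for each $x$. Put $E''=E'\cap\{|\mathcal H\xi|\le r\}$. By Fubini's theorem and Markov's inequality, $\int_{E''}e^{\lambda v}\,dx\ge L/8$ with probability at least $1-\alpha/2$.

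The function $v\mapsto\frac12(v-r-b)^2-\lambda v$ increases on $[v_0,\infty)$. On the above event, therefore,
$$T\ge\frac{L}{8n}\exp\{\tfrac12(v_0-r-b)^2-\lambda v_0\}\ge\frac K{4n}e^{(u+c)^2/2}\ge\frac14e^{c^2/2}>\frac6\alpha.$$
The type II error is thus at most $\alpha/2$. ∎

#### 4.2.2 Lower detection bound

All our lower bounds follow from one lemma. A *profile* is a compactly supported function $\varphi:\mathbb R\to\mathbb R$ which is Lipschitz on each interval $[k,k+1)$, $k\in\mathbb Z$. Its jumps are $J_k=\varphi(k)-\varphi(k-)$. A *factorization of cost* $\kappa>0$ is a finite family of finitely supported real sequences $p_i,q_i$ with
$$J=\sum_ip_i*q_i,\qquad\sum_i\|p_i\|^2=\sum_i\|q_i\|^2=\kappa.$$
Given positive integers $\ell$ and $Q$, put $s(t)=\varphi(t/\ell)$, and let $s^\circ(t)=\sum_{j\in\mathbb Z}s(t+jQ\ell)$ be its periodization.

**Lemma 4.5.** *Fix a profile and a factorization of cost $\kappa$. There is an integer $G\ge2$ with the following property. Let $\varepsilon\in(0,1)$ be fixed, and let $\ell,M,Q$ be sequences of positive integers with $\ell\to\infty$. Assume either that $Q\ge GM$, or that $M=1$, $Q=2$ and all $p_i,q_i$ are supported in $\{0,1\}$. If*
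$$0<\Delta\le(1-\varepsilon)\,\frac{\pi\sqrt{2\log(M\ell)}}{\kappa\log\ell},\tag{4.3}$$
*then there are noises $\xi\in\mathcal G(1)$ and independent random shifts*
$$\tau\in\{jG\ell+z:\ j,z\in\mathbb Z,\ 0\le j<M,\ 0\le z\le\ell/4\}$$
*such that the total variation distance between the laws of $\Delta s^\circ(\cdot-\tau)+\xi$ and $\xi$ tends to zero.*

*Proof.* Fix an even $B\ge4$ with $(1-\varepsilon)\log B\le(1-\varepsilon/2)\log(B/2)$. Fix an integer $R$ with $\log R\ge\log B+C_1$, where $C_1$ is the universal constant in (4.4) below. For large $\ell$, let $m=B^I$ be the power of $B$ with $\ell/(8RB)<m\le\ell/(8R)$. Constants $C'$ may depend on all the fixed quantities.

**Step 1: the square root of a jump.** Let $c_k=\binom{2k}k4^{-k}$, $k\ge0$, be the Taylor coefficients of $(1-z)^{-1/2}$, and let $c_k=0$ for $k<0$. Then $c*c=\mathbf 1_{[0,\infty)}$. For $k\ge1$ we have $c_k\le(\pi k)^{-1/2}$ and $kc_k=(k-\frac12)c_{k-1}$. Put
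$$w_k=c_k(1-k/m)_+,\qquad A(h)=\sum_kw_kw_{k+h}.$$
The function $A$ is even, satisfies $0\le A\le A(0)$, and vanishes for $|h|\ge m$. From $A(h)\le c_h\sum_{k<h}c_k+\sum_{h\le k<m}c_k^2$ for $h\ge0$ we get
$$\pi A(h)\le\log\frac m{\max(|h|,1)}+C_1\qquad(|h|<m).\tag{4.4}$$
In particular $\pi A(0)\le\log\ell$.

The recursion for $c_k$ gives $|\nabla(c-w)_k|\le c_{k-1}/(2m)$ for all $k$. Also $\delta_0-\nabla(w*w)=(c+w)*\nabla(c-w)$ and $0\le c+w\le2c$. Hence
$$\|\delta_0-\nabla(w*w)\|_\infty\le1/m.\tag{4.5}$$

**Step 2: the noise.** For a sequence $p$, write $p^{(\ell)}=\sum_kp_k\delta_{k\ell}$. The remainder $r=s-J^{(\ell)}*w*w$ is supported in an interval of length $O(\ell)$. By (4.5) and the Lipschitz property of $\varphi$, it satisfies $\|\nabla r\|_\infty\le C'/\ell$. Thus $\|r\|^2\le C'\ell$ and $\|\nabla r\|^2\le C'/\ell$. Define
$$u=\ell^{-1}\mathbf 1_{[1,\ell]},\qquad v_t=(1-t/\ell)\mathbf 1_{[0,\ell)}(t).\tag{4.6}$$
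Then $\nabla v=\delta_0-u$, so that $r=u*r+v*\nabla r$.

Let $\beta^2=\kappa A(0)/(1-\varepsilon)$, and consider the following pairs $(\psi,\theta)$:
$$\big(\beta^{-1}p_i^{(\ell)}*w,\ \Delta\beta\,q_i^{(\ell)}*w\big)\ \text{ for each }i,\qquad\Big(\sqrt{\tfrac{\varepsilon\ell}2}\,u,\ \Delta\sqrt{\tfrac2{\varepsilon\ell}}\,r\Big),\qquad\Big(\sqrt{\tfrac\varepsilon{2\ell}}\,v,\ \Delta\sqrt{\tfrac{2\ell}\varepsilon}\,\nabla r\Big).$$
Summing over all pairs gives
$$\sum\psi*\theta=\Delta s,\qquad\sum\|\psi\|^2\le(1-\varepsilon)+\tfrac\varepsilon2+\tfrac\varepsilon2=1.$$
Choose $G$ so that $s$ and all these sequences are supported in a common interval of length $(G-1)\ell$. Since $m\le\ell$, this $G$ can be taken to depend only on the profile and its factorization.

Attach to each pair an independent standard Gaussian white noise $W_\psi$ on $\mathbb Z/Q\ell\mathbb Z$, extended periodically to $\mathbb Z$. Put $\xi=\sum\psi*W_\psi$. The support of each $\psi$ fits into one period, so $\xi\in\mathcal G(1)$.

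Adding $\theta^\circ(\cdot-\tau)$ to each $W_\psi$ turns $\xi$ into $\Delta s^\circ(\cdot-\tau)+\xi$. If $\tau$ is uniform on a finite set, the total variation distance in the lemma is therefore at most $\mathbb E|Z(X)-1|$. Here $Z$ is as in Theorem 4.2, and
$$X_\tau=\sum\langle\theta^\circ(\cdot-\tau),W_\psi\rangle,$$
with inner products taken over one period.

**Step 3: covariances.** The last two pairs contribute at most $V_{-1}:=C'\Delta^2$ to any covariance of $X$. By (4.3),
$$V_{-1}=o(1+\log M).\tag{4.7}$$
If $|h|\le\ell/4$, then $A(h+k\ell)=0$ for all integers $k\ne0$. The other pairs therefore contribute exactly $\Delta^2\beta^2\kappa A(h)$ at lag $h$. Using (4.3) and $\pi A(0)\le\log\ell$, we obtain
$$\mathbb EX_\tau X_{\tau+h}\le V_{-1}+2(1-\varepsilon)\,\frac{\log(M\ell)}{\log\ell}\,\pi A(h)\qquad(|h|\le\ell/4).\tag{4.8}$$

**Step 4: a tree of shifts.** Let $\tau$ be uniform on the points
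$$jG\ell+2mi+\sum_{k=1}^Id_kB^{I-k},\qquad0\le j<M,\quad0\le i<R,\quad d_k\in\{0,2,\dots,B-2\}.$$
They lie in the required set, since $2mR\le\ell/4$. Regard them as the leaves of a forest. Generation $-1$ consists of the $M$ values of $j$. For $0\le k\le I$, generation $k$ consists of the $N_k=MR(B/2)^k$ values of $(j,i,d_1,\dots,d_k)$. Put $V_k=(2-\varepsilon/2)\log N_k$. For large $\ell$, (4.7) gives $V_{-1}\le\frac\varepsilon2\log N_0$.

Leaves with different $j$ are uncorrelated, by the choice of $G$ and $Q$. We claim that two leaves whose last common ancestor is in generation $k$ have covariance at most $V_k$.

For $k=-1$ their distance exceeds $m$, and the claim follows from (4.8). For $0\le k<I$ their distance $|h|$ is at least $B^{I-k-1}$. By (4.4), $\pi A(h)\le(k+1)\log B+C_1$, and this also holds for $k=I$, where $h=0$. As $\pi A(h)\le\log\ell$, inequality (4.8) bounds the covariance by
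$$V_{-1}+2(1-\varepsilon)\big(\log M+(k+1)\log B+C_1\big)\le V_{-1}+(2-\varepsilon)\log N_k\le V_k.$$

**Step 5: comparison with a cascade.** Give the vertices of generation $k$ independent centred Gaussian variables of variance $V_k-V_{k-1}$, where $V_{-2}=0$. Let $X'_\omega$ be the sum of these variables along the path to the vertex $\omega$. Let $Z_k$ be the average of $\exp(X'_\omega-V_k/2)$ over generation $k$. Step 4 and Theorem 4.2 give
$$\mathbb E|Z(X)-1|\le\mathbb E|Z_I-1|.$$

Write $V_{-1}=\delta(1+\log M)$, so that $\delta\to0$ by (4.7). By convexity,
$$\mathbb E(Z_{-1}-1)^2=(e^{V_{-1}}-1)/M\le e\delta\to0.$$
For $k\ge0$, given the earlier generations, $Z_k-Z_{k-1}$ is an average of $N_k$ independent centred variables. With $q=1+\varepsilon/4$, the von Bahr–Esseen inequality yields
$$\mathbb E|Z_k-Z_{k-1}|^q\le8N_k^{1-q}e^{q(q-1)V_k/2}=8N_k^{-\varepsilon^3/64}.$$
Since $N_k\ge2^kR$, adding the $L^q$ norms gives $\limsup\mathbb E|Z(X)-1|\le C_\varepsilon R^{-\varepsilon^3/128}$. This holds for every large $R$. Letting $R$ tend to infinity slowly enough completes the proof. ∎

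By stationarity, the lemma remains true if a deterministic integer is added to $\tau$. If $Q$ is large enough, the periodic copies miss the sample, and we may then replace $s^\circ$ by $s$.

#### 4.2.3 Proof of Theorem 2.1

For $\Delta=(1+\varepsilon)\Delta_n^*$ and any fixed $\alpha$, condition (2.1) holds for large $n$. This gives the upper bound.

Now let $\Delta=(1-\varepsilon)\Delta_n^*$. It suffices to find a prior on $\mathcal M(\Delta,K,L)$ and a noise for which the mixture approaches the null law in total variation. By passing to subsequences, we need only consider two cases.

*Case 1: $n/L$ is bounded.* Take $\ell=\lceil n/K\rceil$, $M=1$, $Q=2$ and $\varphi=\frac12\mathbf 1_{[0,1)}-\frac12\mathbf 1_{[1,2)}$. Here $J=p*p$ with $p=(\delta_0-\delta_1)/\sqrt2$, so $\kappa=1$. Since $\Delta_n^*\asymp\pi\sqrt{2/\log\ell}$, Lemma 4.5 applies with $\varepsilon/2$.

Put $x=\lceil\ell/4\rceil+\tau$ and $\mu_t=\Delta s^\circ(t-1-x)$. This is a square wave with values $\pm\Delta/2$ and switches at $x,x+\ell,\dots$. At most $K$ of them fall in the sample. If $K=1$, each value is taken at least $n/4$ times. If $K\ge2$, the numbers of times the two values are taken differ by at most $3\ell/4\le3(n+1)/8$. In both situations each value is taken at least $n/5\ge L$ times for large $n$. So $\mu\in\mathcal M(\Delta,K,L)$.

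*Case 2: $n/L\to\infty$ and $K\ge2$.* Fix an integer $D>2/\varepsilon$, and put $J_k=(-1)^k(1-|k|/D)_+$. Then $J=p*q$ with $p_k=q_{-k}=(-1)^kD^{-1/2}\mathbf 1\{0\le k<D\}$, so $\kappa=1$.

There is a profile with these jumps which equals $1$ on $[0,1)$ and is at most $1/D$ elsewhere. To construct it, set $\varphi(0-)=0$ and $\varphi(1)=1/D$. For $k\notin\{0,1\}$ set $\varphi(k-)=-(J_k)_+$ and $\varphi(k)=-(-J_k)_+$. Interpolate linearly between the integers. Now choose
$$k_0=\lfloor K/2\rfloor,\qquad\ell=\lceil2L/k_0\rceil,\qquad Q=\lceil n/(k_0\ell)\rceil,\qquad M=\lfloor Q/(4G)\rfloor.$$
Then $Q\to\infty$, $\log\ell=\log(L/K)+O(1)$ and $\log(M\ell)=\log(n/K)+O(1)$. So Lemma 4.5 applies, with $\varepsilon/3$, to the amplitude $\Delta'=\Delta/(1-1/D)$.

The signal $\mu_t=\Delta's^\circ(t-1-\tau)$ equals $\Delta'$ on $\{\tau+1,\dots,\tau+\ell\}+Q\ell\mathbb Z$ and is at most $\Delta'-\Delta$ elsewhere. For large $n$,
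$$\tau+\ell\le Q\ell/4,\qquad k_0Q\ell/2\le n\le k_0Q\ell.$$
The sample therefore meets at most $k_0$ of the high intervals and contains at least $k_0/2$ of them. There are at most $K$ switches, and between $L$ and $2L+k_0\le n-L$ high points. Hence $\mu\in\mathcal M(\Delta,K,L)$. ∎

#### 4.2.4 Proof of Theorem 2.3

By scale invariance, let $\operatorname{Var}\xi_0=1$.

(i) We split the noise into a part whose conjugate is bounded and a part whose variance can be estimated. Write
$$\xi_t=\int_{[0,\pi]}\cos(\nu t)\,W_1(d\nu)+\int_{[0,\pi]}\sin(\nu t)\,W_2(d\nu),$$
where $W_1,W_2$ are independent Gaussian random measures with the same control probability measure $\rho$. Partition $[0,\pi]$ into $n$ intervals of equal length. Given $R\ge1$, call an interval heavy if its $\rho$-mass exceeds $1/R$. There are at most $R$ heavy intervals. Let $\xi'$ be their contribution, and let $\xi''=\xi-\xi'$. These are independent stationary processes. Write $\gamma$ for the autocovariance of $\xi''$, and put $s^2=\gamma(0)$.

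*The heavy part.* The function $f_x(\nu)=\mathcal H(e^{i\nu\cdot})(x)$ is a trigonometric polynomial of degree at most $n$. Applying (4.2) to a Gaussian sinusoid of frequency $\nu$ gives $|f_x|\le1+C_0$. By Bernstein's inequality, $|f_x'|\le(1+C_0)n$. On a heavy interval $\Omega$, integration by parts gives
$$\sup_x\Big|\int_\Omega f_x\,dW_j\Big|\le(1+C_0)\Big(|W_j(\Omega)|+n\int_\Omega|W_j(\Omega\cap[0,\nu])|\,d\nu\Big).$$
It follows that
$$\mathbb E\sup_x|\mathcal H\xi'(x)|\le CR.\tag{4.9}$$

*The remaining part.* The spectral measure $\rho''$ of $\xi''$ gives mass at most $C/R$ to every arc of length $\pi/n$. Hence
$$\frac1{n^2}\sum_{t,t'=1}^n\gamma(t-t')^2=\iint\Big|\frac1n\sum_{t=1}^ne^{it(\nu-\nu')}\Big|^2\rho''(d\nu)\,\rho''(d\nu')\le\frac CR.$$
Expand $(\xi_t'+\xi_t'')^p$ binomially. As $p$ is even, $\mathbb E(|\xi|_p^p\mid\xi')\ge s^pm_p^p$. By Wick's formula, powers of $\xi_t''$ and $\xi_{t'}''$ of order at most $p$ have covariance at most $C_p|\gamma(t-t')|$ in absolute value. With the last display and the Cauchy–Schwarz inequality, this gives $\mathbb E\operatorname{Var}(|\xi|_p^p\mid\xi')\le C_pR^{-1/2}$. Thus, for $\delta>0$,
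$$\mathbb P(|\xi|_p^p<s^pm_p^p-\delta)\le C_p\delta^{-2}R^{-1/2}.$$
Moreover, $\mathbb P(|\xi_t|\le c)\le c$ for each $t$. Markov's inequality for the number of such $t$ gives $\mathbb P(|\xi|_p^p<c^p/2)\le2c$.

Take $c=\alpha/16$ and $\delta=\eta c^p/2$, and then $R$ large. With probability at least $1-\alpha/4$ we have both $|\xi|_p\ge c/2$ and $(1+\eta)^p|\xi|_p^p\ge|\xi|_p^p+\delta\ge s^pm_p^p$. So
$$\hat\sigma\ge\max\{s,\ c/(2m_p)\}.$$

*Conclusion.* Let $U$ be the process of Lemma 4.4 for $\xi''/s$, with $U=0$ if $s=0$. By that lemma and (4.9), there is $b=b(\alpha,\eta,p)$ such that, with probability at least $1-\alpha/2$,
$$|\mathcal H\xi(x)|/\hat\sigma\le|U(x)|+b-1\qquad\text{for all }x\in[0,n].$$
The level now follows as in the proof of Theorem 2.2.

(ii) By Markov's inequality, $|\xi|_p\le(2/\alpha)^{1/p}m_p$ with probability at least $1-\alpha/2$. On this event $\hat\sigma\le\sigma_1:=(1+\eta)^2(1+|\mu|_p)$, and so $T(Y;\hat\sigma,b)\ge T(Y;\sigma_1,b)$. Since $\xi\in\mathcal G(\sigma_1)$, the power bound in the proof of Theorem 2.2 applies and adds an error of at most $\alpha/2$. ∎

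### 4.3 Proofs for Section 3

#### 4.3.1 Discrete Hilbert contrasts

For integers $x$ and $m\ge1$ define
$$h_{m,x}(t)=\frac{(1-|t-x-\frac12|/m)_+}{\pi(t-x-\frac12)},$$
and put $h_{0,x}=0$. This sequence is odd about $x+\frac12$ and is supported in $[x-m+1,x+m]$. Comparison with an integral shows that
$$S_m:=\sum_{t>x}h_{m,x}(t)\ge\frac1\pi\log(m+1)\qquad(m\ge0).\tag{4.10}$$
Its Fourier transform is $ie^{i\nu(x+1/2)}H_m(\nu)$, where
$$H_m(\nu)=\frac4\pi\sum_{j=0}^{m-1}\Big(1-\frac{2j+1}{2m}\Big)\frac{\sin((2j+1)\nu/2)}{2j+1}.$$
For $\nu\in[0,\pi]$ and $m\le\ell$ we claim that
$$0\le H_m\le1,\qquad H_m+|H_\ell-H_m|\le1+C_2\sqrt{m/\ell}.\tag{4.11}$$

Indeed, $H_m(\nu)$ is a Fejér mean of the square wave $\operatorname{sgn}\sin$, evaluated at $\nu/2$. This gives $H_m\le1$ and $1-H_\ell(\nu)\le C/(\ell\nu)$. Summation by parts gives $H_m\ge0$, because the coefficients decrease and $\sum_{j<k}\sin((2j+1)\nu/2)=\sin^2(k\nu/2)/\sin(\nu/2)\ge0$. Clearly $H_m(\nu)\le m\nu$. Hence
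$$(H_m-H_\ell)_+\le\min\{m\nu,\ C/(\ell\nu)\}\le\sqrt{Cm/\ell}.$$
As $H_m+|H_\ell-H_m|=H_\ell+2(H_m-H_\ell)_+$, this proves (4.11).

We also need a union bound. Suppose that each integer $d\ge0$ labels at most two sequences $\psi$, all with $\|\hat\psi\|_\infty\le1$. By (4.1),
$$\mathbb P\Big(|\langle\psi,\xi\rangle|>\sqrt{2\log(d+1)}+c\ \text{ for some }\psi\Big)\le4e^{-c^2/2}\sum_{k\ge1}\frac{e^{-c\sqrt{2\log k}}}k.\tag{4.12}$$
The right-hand side tends to zero as $c\to\infty$.

#### 4.3.2 Proof of Theorem 3.1

*Upper bound.* Let $\Delta$ be $1+\varepsilon$ times the right-hand side of (1.5), and fix a small $\eta>0$. On the unit circle, the functions
$$\frac{1-z}{|1-z|}\qquad\text{and}\qquad\frac{1/2-z}{1-z/2}=\frac12-\frac34z-\cdots$$
have modulus one and real Fourier coefficients. The difference of the zeroth and first coefficients is $\frac1{2\pi}\int_0^{2\pi}|1-e^{i\nu}|\,d\nu=4/\pi$ for the first function, and $5/4$ for the second. Taking Fejér means, we find $D=D(\eta)\ge1$ and real sequences $(b_k)_{|k|\le D}$ and $(b_k')_{0\le k\le D}$ with
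$$\|\hat b\|_\infty\le1,\quad\|\hat b'\|_\infty\le1,\qquad b_0-b_1\ge\frac4\pi-\eta,\quad b_0'-b_1'\ge\frac54-\eta.$$

We assign a contrast $\psi_I$ to each interval $I=\{d+1,\dots,d+\ell\}$ with $d\le(n-\ell)/2$. The other intervals are treated by reflection, with $d$ the distance from the right end. If $d\ge(D+1)\ell$, put
$$\psi_I=\sum_{|k|\le D}b_kh_{\ell,d+k\ell}.$$
If $d<(D+1)\ell$, put $m=\min\{d,\lfloor\eta^2\ell\rfloor\}$ and
$$\psi_I=\frac1{1+C_2\eta}\Big(\sum_{k=0}^Db_k'h_{m,d+k\ell}-(h_{\ell,d+\ell}-h_{m,d+\ell})\Big).$$
For large $n$ all these contrasts are supported in $\{1,\dots,n\}$. Each sums to zero, and $\|\hat\psi_I\|_\infty\le1$ by (4.11). Reject if
$$|\langle\psi_I,Y\rangle|>\sqrt{2\log(d+1)}+(\log\ell)^{1/4}\quad\text{for some }I.$$
The type I error tends to zero by (4.12). For the type II error, it suffices to show that $\Delta\langle\psi_I,\mathbf 1_I\rangle$ exceeds the threshold of $I$ by an amount that diverges uniformly in $I$.

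If $d\ge(D+1)\ell$, then (4.10) gives, for small $\eta$,
$$\Delta\langle\psi_I,\mathbf 1_I\rangle=\Delta(b_0-b_1)S_\ell\ge(1+\varepsilon/2)\sqrt{2\log n},$$
which suffices.

If $d<(D+1)\ell$, put $\omega=\min\{1,\log(d+1)/\log\ell\}$. Then $\log(m+1)\ge\omega\log\ell-C_\eta$. For small $\eta$ and large $n$,
$$\Delta\langle\psi_I,\mathbf 1_I\rangle=\Delta\,\frac{S_\ell+(b_0'-b_1'-1)S_m}{1+C_2\eta}\ge(1+\varepsilon/2)\,\frac{4+\omega}5\sqrt{2\log\ell}.$$
The threshold is at most $\sqrt{2\omega\log\ell}+o(\sqrt{\log\ell})$. Since $(4+\omega)/5\ge\sqrt\omega$ on $[0,1]$, the upper bound follows.

*Lower bound.* We apply Lemma 4.5, with large $Q$, once for each term in (1.5). In both cases $\mu_t=\Delta s(t-1-\tau)$, which on the sample equals $\Delta\mathbf 1_{\{\tau+1,\dots,\tau+\ell\}}$.

For the first term take $\varphi=\mathbf 1_{[0,1)}$, so that $J=\delta_0-\delta_1$. The Taylor coefficients of $\sqrt{1-z}$ are absolutely summable, and by Parseval's identity their squares sum to $4/\pi$. Let $p$ be a truncation of this sequence for which $e=J-p*p$ has norm at most $\eta$. Then
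$$J=p*p+\big(\|e\|^{1/2}\delta_0\big)*\big(\|e\|^{-1/2}e\big)$$
is a factorization of cost at most $4/\pi+\eta$. Take $M=\lfloor n/(G\ell)\rfloor$, so that all the bumps lie in the sample and $\log(M\ell)\asymp\log n$. As $\eta$ is arbitrary, (4.3) gives the first term.

For the second term take $M=1$ and
$$\varphi(x)=\mathbf 1_{[0,1)}(x)+\tfrac14(x+2)\mathbf 1_{[-2,-1)}(x).$$
Since $\tau\le\ell/4$, the second summand falls outside the sample. The jumps are
$$J=-\tfrac14\delta_{-1}+\delta_0-\delta_1=\big(\tfrac12\delta_0-\delta_1\big)*\big(\delta_0-\tfrac12\delta_{-1}\big),$$
a factorization of cost $5/4$. Now (4.3) gives the second term. ∎

#### 4.3.3 Proof of Corollary 3.2

The first claim is a case of Theorem 3.1. The union in the second claim is contained in $\mathcal M(\Delta,2,\ell)$ for large $n$, so Theorem 2.1 gives the upper bound.

For the lower bound, use Lemma 4.5 with $M=1$, large $Q$ and $\varphi(x)=\min\{1,(x+3)_+\}\mathbf 1\{x<0\}$. Here $J=-\delta_0$ and $\kappa=1$. On the sample, $\Delta s(t-1-\ell-\tau)=\Delta\mathbf 1\{t\le\ell+\tau\}$, which is a bump of length between $\ell$ and $2\ell$. ∎

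#### 4.3.4 Proof of Theorem 3.3

(i) Let $m=\lfloor n/4\rfloor$, and let $\hat\tau$ maximize $|\langle h_{m,x},Y\rangle|$ over the integers $x\in[n/4,3n/4]$. The distance $d=|x-\tau|$ satisfies $d+1\le2(m+1)$. By oddness and (4.10),
$$|\langle h_{m,\tau},\mu\rangle|-|\langle h_{m,x},\mu\rangle|=|\delta|\sum_{t=1}^dh_{m,0}(t)\ge\Delta S_{\min(d,m)}\ge\frac\Delta\pi\log\frac{d+1}2.$$
By (4.12) there is $c=c(\alpha)$ such that, with probability at least $1-\alpha$, we have $|\langle h_{m,x},\xi\rangle|\le\sqrt{2\log(d+1)}+c$ for all $x$. Put $y^2=\log(|\hat\tau-\tau|+1)$ with $y\ge0$, and $z=\sqrt2\pi/\Delta$. On this event, the definition of $\hat\tau$ gives
$$y^2-\log2\le z(y+\sqrt2c).$$
Hence $y\le z+\sqrt2c+1$, as claimed.

(ii) Move the time origin to the middle of the sample, and put $\ell=\lceil4r_n\rceil$. For large $n$ we have $\Delta\le(1-\varepsilon/3)\pi\sqrt{2/\log\ell}$. Apply Lemma 4.5 with $M=1$, large $Q$ and $\varphi(x)=(1-x)\mathbf 1_{[0,1)}(x)$. Here $\kappa=1$, and $s$ is the sequence $v$ from (4.6). For a small fixed $\eta>0$, rescaling gives a noise $\xi$ of variance at most $1-\eta$ and a random shift $\tau_0\in[0,\ell/4]$ with the conclusion of the lemma.

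Add the independent noise $\xi'=\sqrt{\eta\ell}\,u*W$, where $u$ is as in (4.6) and $W$ is standard Gaussian white noise on $\mathbb Z$. Then $\xi+\xi'\in\mathcal G(1)$. With $g=u*\mathbf 1_{[0,\infty)}$ and $x\ge0$, we have
$$\mathbf 1_{[x,\infty)}=v(\cdot-x)+g-u*\mathbf 1_{[0,x)}.$$

Fix an integer $N$, and let $0\le x\le N\ell$. The term $\Delta u*\mathbf 1_{[0,x)}$ amounts to a shift of $W$ whose squared norm is at most $\Delta^2N/\eta\to0$. It is therefore negligible in total variation. For $j=0,\dots,N-1$, give the jump the random position $x=j\ell+\tau_0$. These positions are admissible, because $N\ell=o(n)$. By the lemma, each of the $N$ resulting laws of the data is within $o(1)$ of the same law, that of $\Delta g+\xi+\xi'$.

The supports of the $N$ priors are more than $2r_n$ apart. For any estimator, the events that it lies within $r_n$ of the $j$th support are thus disjoint. Under the common law, one of them has probability at most $1/N$. Hence
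$$\sup_{\mu,\xi}\mathbb P(|\hat\tau-\tau|>r_n)\ge1-1/N-o(1),$$
uniformly in $\hat\tau$. Let $N\to\infty$. ∎

## References

[1] B. von Bahr and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36.

[2] I. Berkes, L. Horváth, P. Kokoszka and Q.-M. Shao (2006). On discriminating between long-range dependence and changes in mean. *Ann. Statist.* 34.

[3] A. P. Calderón (1968). Ergodic theory and translation-invariant operators. *Proc. Natl. Acad. Sci. USA* 59.

[4] M. Cotlar (1955). A unified theory of Hilbert transforms and ergodic theorems. *Rev. Mat. Cuyana* 1.

[5] B. Davis (1979). Brownian motion and analytic functions. *Ann. Probab.* 7.

[6] H. Dette, T. Eckle and M. Vetter (2020). Multiscale change point detection for dependent data. *Scand. J. Stat.* 47. arXiv:1811.05956.

[7] L. Dümbgen and V. Spokoiny (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29.

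[8] F. Enikeeva, A. Munk, M. Pohlmann and F. Werner (2020). Bump detection in the presence of dependency: Does it ease or does it load? *Bernoulli* 26. arXiv:1906.08017.

[9] S. Engelberg and E. Tadmor (2008). Recovery of edges from spectral data with noise: a new perspective. *SIAM J. Numer. Anal.* 46.

[10] K. Frick, A. Munk and H. Sieling (2014). Multiscale change point inference. *J. R. Stat. Soc. Ser. B* 76.

[11] A. Gelb and E. Tadmor (1999). Detection of edges in spectral data. *Appl. Comput. Harmon. Anal.* 7.

[12] H. Gissy, S. Miihkinen and J. A. Virtanen (2021). On the exponential integrability of conjugate functions. arXiv:2108.09582.

[13] J.-P. Kahane (1985). Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* 9.

[14] S. A. Kassam and H. V. Poor (1985). Robust techniques for signal processing: a survey. *Proc. IEEE* 73.

[15] H. Keshavarz, C. Scott and X. Nguyen (2018). Optimal change point detection in Gaussian processes. *J. Statist. Plann. Inference* 193.

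[16] T. Kley, Y. P. Liu, H. Cao and W. B. Wu (2024). Change point analysis with irregular signals. arXiv:2409.08863.

[17] E. Landau (1913). Abschätzung der Koeffizientensumme einer Potenzreihe. *Arch. Math. Phys.* 21.

[18] F. Lukács (1920). Über die Bestimmung des Sprunges einer Funktion aus ihrer Fourierreihe. *J. Reine Angew. Math.* 150.

[19] D. Norrbo and J. Virtanen (2026). Sharp exponential integrability of conjugate functions. arXiv:2609.05348.

[20] B. M. Pötscher and D. Preinerstorfer (2019). Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. arXiv:1708.08688.

[21] E. M. Stein and G. Weiss (1959). An extension of a theorem of Marcinkiewicz and some of its applications. *J. Math. Mech.* 8.

[22] N. Verzelen, M. Fromont, M. Lerasle and P. Reynaud-Bouret (2023). Optimal change-point detection and localization. *Ann. Statist.* 51.

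[23] L.-H. Zetterberg (1962). Signal detection under noise interference in a game situation. *IRE Trans. Inform. Theory* 8.
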